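\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Short Proof of KPP Homogenization]
{A Short Proof of Homogenization for Time-periodic KPP Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
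We give a short, self-contained proof of Zlato\v s's homogenization theorem for KPP reaction-advection-diffusion equations in time-periodic, spatially stationary ergodic media, and of its version for non-local diffusion. The proof uses passage times for the linearized equation, which removes the need for the virtual linearity principle.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A standard model of invasion in a random environment is the equation
\begin{equation}\label{eq}
u_t=\calL_\omega u+f(t,x,u,\omega)
\end{equation}
on $\bbR^+\times\bbR^d$, where $0\le u\le 1$ is a normalized density and $\omega$ belongs to a probability space $(\Omega,\calF,\bbP)$. The diffusion is given either by
\begin{equation}\label{local}
\calL_\omega u:=\sum_{i,j=1}^d A_{ij}(t,x,\omega)u_{x_ix_j}+b(t,x,\omega)\cdot\nabla u
\end{equation}
or by
\begin{equation}\label{nonlocal}
\calL_\omega u(t,x):={\rm p.v.}\int_{\bbR^d}K(t,x,\nu,\omega)[u(t,x+\nu)-u(t,x)]\,d\nu .
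\end{equation}
Zlato\v s \cite{ZlaHom} found the large scale behavior of solutions when the medium is periodic in time and stationary ergodic in space, and $f$ is of the type introduced in \cite{Fisher,KPP}. The purpose of this note is to give a simpler proof of his result.

\begin{definition}
Let $f:\bbR^+\times\bbR^d\times[0,1]\times\Omega\to\bbR$ be measurable and uniformly Lipschitz in $u$. We call $f$ a {\it KPP reaction} if it vanishes at $u=0$ and $u=1$, the ratio $f/u$ converges uniformly to a function $V(t,x,\omega)$ as $u\to0$, and for all $u\in(0,1)$,
\[
f(t,x,u,\omega)\le V(t,x,\omega)u,\qquad \beta:=\inf_{t,x,\omega}V>0,\qquad f_0(u):=\inf_{t,x,\omega}f(t,x,u,\omega)>0 .
\]
\end{definition}

Thus $V=f_u(\cdot,\cdot,0,\cdot)$, and $f':=V\min\{u,1-u\}$ is a KPP reaction with the same $V$. Lipschitz continuity in $(t,x)$, which is also assumed in \cite{ZlaHom}, will not be used.

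A random field $H(t,x,\omega)$ is {\it spatially stationary ergodic} if $\bbR^d$ acts on $\Omega$ by measure-preserving bijections $\Upsilon_y$ such that $H(t,x,\Upsilon_y\omega)=H(t,x+y,\omega)$, and every event invariant under all $\Upsilon_y$ has probability $0$ or $1$.

As in \cite{ZlaHom,ZlaLin}, it is understood that the Cauchy problem for \eqref{eq}, with $f$ or $f'$, is well-posed, obeys the comparison principle, and has solutions measurable in $\omega$. For \eqref{local} we mean bounded strong solutions, whose theory is in \cite[Chapter 7]{Lie}. No modulus of continuity of the coefficients enters our estimates.

Homogenization concerns the functions $u^\eps(t,x):=u(\eps^{-1}t,\eps^{-1}x)$, which solve
\begin{equation}\label{scaled}
u^\eps_t=\calL^\eps_\omega u^\eps+\eps^{-1}f(\eps^{-1}t,\eps^{-1}x,u^\eps,\omega)
\end{equation}
with $\calL^\eps_\omega u^\eps(t,x):=\eps^{-1}(\calL_\omega u)(\eps^{-1}t,\eps^{-1}x)$. Their limit is described by the following notions from \cite{LinZla,ZlaHom}.

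\begin{definition}
An open set $\calS\subseteq\bbR^d$ is a {\it deterministic Wulff shape} for \eqref{eq} if for almost all $\omega$ and all $\delta\in(0,1)$, the solution with $u(0,\cdot)=\frac12\chi_{B_1(0)}$ satisfies
\[
\lim_{t\to\infty}\ \inf_{x\in(1-\delta)t\calS}u(t,x)=1,\qquad
\lim_{t\to\infty}\ \sup_{x\notin(1+\delta)t\calS}u(t,x)=0 .
\]
A number $c^*(e)$ is a {\it deterministic front speed} in direction $e\in\bbS^{d-1}$ if for almost all $\omega$ and all compact $Q\subseteq\{x\cdot e>0\}$, the solution with $u(0,\cdot)=\frac12\chi_{\{x\cdot e<0\}}$ satisfies
\[
\lim_{t\to\infty}\ \inf_{x\in t(c^*(e)e-Q)}u(t,x)=1,\qquad
\lim_{t\to\infty}\ \sup_{x\in t(c^*(e)e+Q)}u(t,x)=0 .
\]
\end{definition}

For $G\subseteq\bbR^d$ and $r\ge0$, write $B_r(G):=G+(B_r(0)\cup\{0\})$ and $G^0_r:=G\setminus\overline{B_r(\partial G)}$. The main result, which is \cite[Theorem 1.4]{ZlaHom}, reads as follows.

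\begin{theorem}\label{T.main}
Let $f$ be a KPP reaction and let $\calL_\omega$ be given by \eqref{local}, with $A$ bounded and symmetric, $A\ge\lambda I$ for some $\lambda>0$, and $\|b\|_{L^\infty}^2<4\lambda\beta$. Suppose that $(A,b,V)$ is time-periodic and spatially stationary ergodic. Then there is a bounded convex open set $\calS\ni0$, depending only on $(A,b,V)$, with the following properties.

{\rm (i)} $\calS$ is a deterministic Wulff shape for \eqref{eq}, both with $f$ and with $f'$.

{\rm (ii)} For almost all $\omega$ the following is true. Let $G\subseteq\bbR^d$ be open, $\theta\in(0,1)$, $\Lambda>0$, $y_\eps\in B_\Lambda(0)$, and $\rho(\eps)\to0$ as $\eps\to0$. If $u^\eps$ solves \eqref{scaled} and
\begin{equation}\label{data}
\theta\chi_{(G+y_\eps)^0_{\rho(\eps)}}\le u^\eps(0,\cdot)\le\chi_{B_{\rho(\eps)}(G+y_\eps)},
\end{equation}
then with $G^\calS:=\{(t,x)\,|\,t>0,\ x\in G+t\calS\}$ we have
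\[
\lim_{\eps\to0}u^\eps(t,x+y_\eps)=\chi_{G^\calS}(t,x)
\]
locally uniformly on $([0,\infty)\times\bbR^d)\setminus\partial G^\calS$.

{\rm (iii)} For each $e\in\bbS^{d-1}$, the number $c^*(e):=\sup_{y\in\calS}y\cdot e$ is a deterministic front speed in direction $e$.
\end{theorem}

The proof in \cite{ZlaHom} studies passage times for the non-linear equation. It relies on the virtual linearity theorem \cite[Theorem 1.2]{ZlaLin} to superpose localized solutions and to change the reaction. That theorem in turn needs a quantitative hair-trigger effect, which is obtained from an infinite sequence of spreading subsolutions. The same tools are used in \cite{ZhaZla} for media with decaying temporal correlations.

We define the passage times through the linearized equation instead. Superposition is then exact, $\calS$ depends on $f$ only through $V$ by construction, and two explicit barriers suffice. The non-linear dynamic enters in a single proposition, which treats all initial data at once. For a general deterministic medium the linearized equation can spread faster than \eqref{eq} (see Remark 5 after \cite[Theorem 1.2]{ZlaLin}). In a stationary ergodic medium, however, a long trip can be cut into short ones with no loss of speed, and along those a linear solution can be kept small. Besides the comparison principle, we only quote the parabolic Harnack inequality and the ergodic theorems of Kingman and Wiener.

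Several ingredients come from earlier work. Computing KPP speeds from the linearized equation, with lower bounds obtained along paths on which the solution stays small, goes back to G\"artner and Freidlin \cite{GF,Fre}. Nolen and Xin \cite{NolXin} applied subadditivity and the Harnack inequality to a linear equation to obtain Wulff shapes in random flows. Lions and Souganidis \cite[Theorem 9.3]{LioSou} stated a homogenization result for time-independent media, based on the Hopf--Cole transform. Compactly supported subsolutions under a bound like ours on $b$ appear in \cite{BHN}. Lemma \ref{L.shape} is a standard shape theorem, proved along the lines of \cite[Lemma 3.3 and Proposition 3.4]{LinZla}. Finally, the exponentially damped subsolutions in Proposition \ref{P.main}, and the idea of beating a polynomial number of terms by exponential growth, are taken from the proof of \cite[Theorem 2.1]{ZlaLin}.

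Our proof also covers non-local diffusion. As in \cite[Theorem 1.5]{ZlaHom}, the basic parabolic theory is then a hypothesis.

\begin{theorem}\label{T.nonlocal}
Let $f$ be a KPP reaction and let $\calL_\omega$ be given by \eqref{nonlocal}, where $K$ is even in $\nu$ and for some $\alpha>0$,
\begin{equation}\label{kernel}
K(t,x,\nu,\omega)\ge\alpha\chi_{B_\alpha(0)}(\nu),\qquad
K_*:=\sup_{t,x,\omega}\int_{\bbR^d}K(t,x,\nu,\omega)|\nu|^2e^{\alpha|\nu|}\,d\nu<\infty .
\end{equation}
Assume that \eqref{eq}, with $f$ and with $f'$, is well-posed for locally BV initial data in a class where the comparison principle and the forward Harnack inequality \eqref{harnack} hold, the latter uniformly in $\omega$. If $(K,V)$ is time-periodic and spatially stationary ergodic, then the conclusions of Theorem \ref{T.main} hold, with $K$ in place of $(A,b)$.
\end{theorem}

{\it Remark.} The pointwise bounds on $K$ in \cite[Theorem 1.5]{ZlaHom} imply \eqref{kernel}, with half of the $\alpha$ used there.

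\section{Proofs of Theorems \ref{T.main} and \ref{T.nonlocal}}

We prove Theorem \ref{T.main} first. Theorem \ref{T.nonlocal} will only require two computations to be redone.

Rescaling time preserves the hypotheses, so we may assume that the period is $1$. We extend $f$ and $f'$ by zero to $u\notin[0,1]$, and usually omit $\omega$. The letter $C$ denotes constants that depend only on the bounds in the hypotheses.

Let $P_t\phi$ be the value at time $t$ of the solution to
\begin{equation}\label{lin}
v_t=\calL_\omega v+Vv
\end{equation}
with bounded initial datum $\phi\ge0$. On a bounded time interval, a small multiple of $v$ solves \eqref{eq} with $f'$, so \eqref{lin} needs no additional solvability assumption. The operators $P_t$ are linear and order preserving, and periodicity gives
\begin{equation}\label{semigroup}
P_{n+t}=P_tP_n\qquad\text{for $n\in\bbN_0$ and $t\ge0$.}
\end{equation}

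We use the Krylov--Safonov Harnack inequality (\cite{KrySaf}, \cite[Corollary 7.42]{Lie}) in the following form. For each $\ell\ge1$ there is $\gamma\in(0,1)$, independent of $\omega$, such that every solution $v\ge0$ to \eqref{eq} or \eqref{lin} satisfies
\begin{equation}\label{harnack}
v(s,z)\ge\gamma v(t,x)\qquad\text{when $t\ge\ell^{-1}$, \ $\ell^{-1}\le s-t\le\ell$, \ and $|z-x|\le\ell$.}
\end{equation}
It applies to \eqref{eq} because $0\le f/u\le V$. The next two lemmas contain our two barriers.

\begin{lemma}\label{L.dep}
There are $a,k>0$ with the following property. Let $v$ be a subsolution and $w$ a supersolution on $[s,t]\times\bbR^d$, both bounded, and either both to \eqref{eq} or both to \eqref{lin}. If $v(s,\cdot)-w(s,\cdot)\le M\chi_{\{|\cdot-x|\ge L\}}$ for some $M,L\ge0$, then
\[
v(t,x)-w(t,x)\le2Me^{a(t-s)-kL}.
\]
\end{lemma}

\begin{proof}
Let $k:=1$. The function $\Phi(z):=\cosh(k|z-x|)$ has $|\nabla\Phi|\le k\Phi$ and $\|D^2\Phi\|\le k^2\Phi$, so
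\begin{equation}\label{cosh}
\calL_\omega\Phi\le C\Phi .
\end{equation}
Let $a$ be this $C$ plus the Lipschitz constant of $f$ in $u$, which also bounds $V$. Then $w(t',z)+2Me^{a(t'-s)-kL}\Phi(z)$ is a supersolution that lies above $v$ at time $t'=s$. Now compare the two at $(t,x)$.
\end{proof}

\begin{lemma}\label{L.bump}
There are $\kappa>0$, $R\ge1$, and a Lipschitz function $\psi$ with $\chi_{B_d(0)}\le\psi\le R\chi_{B_R(0)}$, such that its translates $\psi_y:=\psi(\cdot-y)$ satisfy
\[
P_t\psi_y\ge e^{\kappa t}\psi_y\qquad\text{for all $t\ge0$, $y\in\bbR^d$, and $\omega\in\Omega$.}
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\frac13\big(\beta-\frac1{4\lambda}\|b\|_{L^\infty}^2\big)>0$, and pick $\sigma>0$ with $2\sigma\tr A\le\kappa$. For $g(x):=e^{-\sigma|x|^2}$ and $p:=-2\sigma x$ we have
\[
\frac{\calL_\omega g}{g}=p\cdot Ap+b\cdot p-2\sigma\tr A\ge\lambda|p|^2-\|b\|_{L^\infty}|p|-\kappa .
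\]
Hence there is $R_0\ge d$ such that
\begin{equation}\label{gauss}
\calL_\omega g\ge(2\kappa-\beta)g\ \text{ on $\bbR^d$}\qquad\text{and}\qquad\calL_\omega g\ge0\ \text{ outside $B_{R_0}(0)$.}
\end{equation}
Let $h:=\frac\kappa\beta e^{-\sigma R_0^2}$ and $w:=e^{\kappa t}(g-h)$. On $B_{R_0}(0)$ we have $\beta h\le\kappa g$, so $w>0$ and $w_t-\calL_\omega w\le e^{\kappa t}(\beta-\kappa)g\le\beta w$ there. Outside this ball, $w_t-\calL_\omega w\le\kappa w\le\beta w_+$. Thus $w$ is a subsolution to $v_t=\calL_\omega v+Vv_+$, and the same computation applies to its translates. Non-negative solutions to \eqref{lin} also solve this equation, so $\psi:=(g-h)_+/h$ has the required growth. It is bounded and compactly supported, and $\psi\ge\frac\beta\kappa-1\ge1$ on $B_{R_0}(0)$.
\end{proof}

We now define the passage time from $y$ to $z$ by
\[
\tau(y,z)=\tau(y,z,\omega):=\inf\{n\in\bbN_0\,|\,P_n\psi_y\ge\psi_z\}.
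\]
By \eqref{semigroup} and Lemma \ref{L.bump}, we have $P_n\psi_y\ge\psi_z$ for all integers $n\ge\tau(y,z)$. Moreover, \eqref{semigroup} and stationarity give
\begin{equation}\label{subadd}
\tau(y,z)\le\tau(y,x)+\tau(x,z),\qquad\tau(y,z,\Upsilon_x\omega)=\tau(y+x,z+x,\omega).
\end{equation}

\begin{lemma}\label{L.tau}
{\rm (i)} If $P_t\psi_y(z)\ge e^{-\kappa s}$ for some $s,t\ge0$, then $\tau(y,z)\le t+s+C$.

{\rm (ii)} For all $y,z$ we have $C^{-1}|z-y|-C\le\tau(y,z)\le C(|z-y|+1)$.
\end{lemma}

\begin{proof}
(i) We have $P_{t+1}\psi_y=P_tP_1\psi_y\ge P_t\psi_y$. Apply \eqref{harnack} between time $t+1$ and the integer time $n\in[t+2,t+3)$ to get $P_n\psi_y\ge\gamma R^{-1}e^{-\kappa s}\psi_z$. By Lemma \ref{L.bump}, $P_{n+m}\psi_y\ge\psi_z$ for each integer $m\ge s+\kappa^{-1}\ln(R/\gamma)$.

(ii) Part (i) with $s=t=0$ gives $\tau(y,z)\le C$ when $|z-y|<1$, and the upper bound follows from \eqref{subadd}. For $n:=\tau(y,z)$, Lemma \ref{L.dep} with $w=0$ gives $1\le P_n\psi_y(z)\le2Re^{an-k(|z-y|-R)}$, which is the lower bound.
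\end{proof}

Probability is used only in the next lemma, through two classical results. Kingman's theorem \cite{Kin} says that if $\Upsilon$ preserves $\bbP$ and integrable $X_n\ge0$ satisfy $X_{m+n}\le X_m+X_n\circ\Upsilon^m$, then $X_n/n$ converges almost surely. Wiener's theorem (\cite{Wie}, \cite[Chapter 6]{Kre}) says that for each $E\in\calF$, the set $\{y\in\bbZ^d\,|\,\Upsilon_y\omega\in E\}$ almost surely has a density along the cubes $[-r,r]^d$, and this density has expectation $\bbP[E]$.

\begin{lemma}\label{L.shape}
There are a subadditive, positively $1$-homogeneous function $\mu$ on $\bbR^d$, a constant $C_0\ge1$ with $C_0^{-1}|z|\le\mu(z)\le C_0|z|$, and an event $\Omega'$ with $\bbP[\Omega']=1$, such that for $\omega\in\Omega'$,
\begin{equation}\label{shape}
\sup_{y,z\in B_r(0)}|\tau(y,z)-\mu(z-y)|=o(r)\qquad\text{as $r\to\infty$.}
\end{equation}
\end{lemma}

\begin{proof}
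From \eqref{subadd} and Lemma \ref{L.tau}(ii) we get
\begin{equation}\label{lip}
|\tau(y,z)-\tau(y',z')|\le C(|y-y'|+|z-z'|+1).
\end{equation}
For each $z$, Kingman's theorem with $\Upsilon=\Upsilon_z$, together with \eqref{lip}, shows that $\tau(0,rz)/r$ converges almost surely as $r\to\infty$. By \eqref{subadd} and \eqref{lip}, its upper limit is invariant under all $\Upsilon_x$. Hence the limit almost surely equals a constant $\mu(z)$. The function $\mu$ is positively $1$-homogeneous, and its bounds follow from Lemma \ref{L.tau}(ii). Since $\mu(z)=\lim_{r\to\infty}\bbE[\tau(0,rz)]/r$ by dominated convergence, \eqref{subadd} shows that $\mu$ is subadditive. In particular, it is $C_0$-Lipschitz. Almost surely the convergence holds for all $z\in\bbQ^d$, and then it is locally uniform by \eqref{lip}. That is, $\tau(0,z)=\mu(z)+o(|z|)$ almost surely as $|z|\to\infty$.

Fix $\delta\in(0,1)$. The events
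\[
E_N:=\{\omega\,|\,|\tau(0,z,\omega)-\mu(z)|\le\delta|z|+N\text{ for all }z\in\bbZ^d\}
\]
increase with $N$, and $\bbP[E_N]\to1$. So the densities of the sets $Z_N:=\{y\in\bbZ^d\,|\,\Upsilon_y\omega\in E_N\}$ almost surely increase to $1$. Pick $N=N(\omega)$ for which this density exceeds $1-4^{-d}|B_\delta(0)|$. Counting lattice points in $[-2r,2r]^d$ shows that for all large $r$, every ball $B_{\delta r}(y)$ with $y\in B_r(0)$ contains some $y'\in Z_N$. Given also $z\in B_r(0)$, let $z'\in\bbZ^d$ be a lattice point closest to it. By \eqref{subadd} we have $|\tau(y',z')-\mu(z'-y')|\le\delta|z'-y'|+N$, so \eqref{lip} yields
\[
|\tau(y,z)-\mu(z-y)|\le C\delta r+N+C .
\]
Taking $\delta=\frac12,\frac13,\dots$ proves \eqref{shape}.
\end{proof}

We let
\[
\calS:=\{z\in\bbR^d\,|\,\mu(z)<1\}.
\]
This set is bounded, convex, open, and contains $0$. Like $\psi$, $\tau$, $\mu$, and $\Omega'$, it was constructed from $(A,b,V)$ alone. The next result shows that $\mu$ also governs the non-linear equation.

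\begin{proposition}\label{P.main}
Let $\omega\in\Omega'$ and $\delta,\theta\in(0,1)$. If $r$ is large enough, then the following hold for every solution $0\le u\le1$ to \eqref{eq}, all $t\in[0,r]$, and all $|x|\le r$.

{\rm (i)} If $\mu(x-y)\ge t+\delta r$ whenever $u(0,y)>0$, then $u(t,x)\le\delta$.

{\rm (ii)} If $u(0,\cdot)\ge\theta\chi_{B_R(y)}$ for some $y$ with $\mu(x-y)\le t-\delta r$, then $u(t,x)\ge1-\delta$.
\end{proposition}

\begin{proof}
All points at which we evaluate $\tau$ will lie in $B_{Cr}(0)$, so by \eqref{shape} the $o(r)$ terms below are uniform in these points and in $u$ and $t$.

(i) Let $L:=(a+1)r/k$. Let $Y$ be the set of $y\in\bbZ^d$ such that $u(0,\cdot)$ is positive somewhere in $B_d(y)\cap B_L(x)$. Then $Y$ has at most $Cr^d$ elements, and $u(0,\cdot)\le\sum_{y\in Y}\psi_y$ on $B_L(x)$. Since $f\le Vu$, the function $u$ is a subsolution to \eqref{lin}, and Lemma \ref{L.dep} gives
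\[
u(t,x)\le\sum_{y\in Y}P_t\psi_y(x)+2e^{-r}.
\]
Each $y\in Y$ has $\mu(x-y)\ge t+\delta r-C$, hence $\tau(y,x)\ge t+\delta r-o(r)$. For large $r$, Lemma \ref{L.tau}(i) with $s=\delta r/2$ then forces $P_t\psi_y(x)<e^{-\kappa\delta r/2}$. Therefore $u(t,x)\le Cr^de^{-\kappa\delta r/2}+2e^{-r}\le\delta$.

(ii) We travel from $y$ to each point near $x$ in $J$ steps of duration $N$, using linear solutions that stay small. We then let the reaction act for the remaining time $T$. Fix an integer $J$, independent of $r$, so large that
\begin{equation}\label{J}
\frac{2(a+1)}{\beta J}<\frac1{\sqrt J}<\min\left\{\frac\delta4,\frac{k\delta}{2aC_0}\right\}.
\end{equation}
Pick $\eta\in(0,\theta]$ such that $f(\cdot,\cdot,v,\cdot)\ge(V-J^{-1})v$ for all $v\in[0,\eta]$. Since $t\ge\delta r$, we can write $t=JN+T$ with $N\in\bbN_0$ and $r/\sqrt J\le T<r/\sqrt J+J$. Then
\[
\frac{t-\delta r/4}{J}-1\le N\le\frac rJ .
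\]
Let $L:=\delta r/(2C_0)$, take any $z\in B_L(x)$, and put $y_j:=y+\frac jJ(z-y)$ for $j=0,\dots,J$. As $\mu(z-y)\le t-\delta r/2$, for large $r$ we have
\begin{equation}\label{steps}
\tau(y_j,y_{j+1})\le\frac{t-\delta r/2}{J}+o(r)\le N\qquad(0\le j<J).
\end{equation}
For $0\le j<J$ and $s\in[0,N]$, define
\[
w_j(jN+s,\cdot):=\frac{\eta e^{-aN}}{2R}\,e^{-(jN+s)/J}P_s\psi_{y_j}.
\]
Lemma \ref{L.dep} with $L=0$ shows that $w_j\le\eta$, and by periodicity $w_j$ solves \eqref{lin} with $V-J^{-1}$ in place of $V$. So it is a subsolution to \eqref{eq} on $[jN,(j+1)N]\times\bbR^d$. We have $w_0\le u$ at time $0$, and \eqref{steps} gives $w_j\le w_{j-1}$ at time $jN$ for $1\le j<J$. Applying the comparison principle $J$ times, and \eqref{steps} once more, we obtain
\[
u(JN,z)\ge\frac{\eta}{2R}e^{-(a+1)N}\psi_z(z)\ge\frac{\eta}{2R}e^{-(a+1)r/J}=:\xi_0\qquad\text{for all $z\in B_L(x)$.}
\]

Now let $\xi$ solve $\xi'=f_0(\xi)$ with $\xi(0)=\xi_0$. The function $f_0$ is Lipschitz and positive on $(0,1)$, and $f_0(v)\ge\frac\beta2v$ for small $v$. Hence $\xi$ increases, and it exceeds $1-\frac\delta2$ after time
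\[
\frac2\beta\ln\frac1{\xi_0}+O(1)=\frac{2(a+1)}{\beta J}\,r+O(1).
\]
By \eqref{J}, this is less than $T$ for large $r$. Since $\xi(\cdot-JN)$ is a subsolution to \eqref{eq}, Lemma \ref{L.dep} on the time interval $[JN,t]$ gives
\[
u(t,x)\ge\xi(T)-2e^{aT-kL}\ge1-\tfrac\delta2-2e^{aT-kL}.
\]
Finally, $aT-kL\to-\infty$ as $r\to\infty$, again by \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Fix $\omega\in\Omega'$.

(i) Let $u(0,\cdot)=\frac12\chi_{B_1(0)}$ and $\delta\in(0,1)$, and let $t$ be large. If $x\notin(1+\delta)t\calS$, take $r:=C_0\mu(x)\ge\max\{t,|x|\}$. For $y\in B_1(0)$ we then have $\mu(x-y)\ge t+\frac{\delta}{2C_0}r-C_0$, so Proposition \ref{P.main}(i) shows that $u(t,x)\to0$ as $t\to\infty$, uniformly in such $x$.

Next, $u$ is positive somewhere in $(0,1)\times\bbR^d$, so \eqref{harnack} gives $u(1,\cdot)\ge\theta\chi_{B_R(0)}$ for some $\theta>0$. The function $u(1+\cdot,\cdot)$ solves \eqref{eq} with a time-shifted KPP reaction that has the same $V$. If $x\in(1-\delta)t\calS$, then $\mu(x)\le t-1-\frac\delta2t$, so Proposition \ref{P.main}(ii) with $r:=C_0t$ shows that $u(t,x)\to1$, uniformly in such $x$. All this applies to $f'$ as well, with the same $\calS$.

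(ii) We may assume $G\ne\emptyset$. The function $D(x):=\inf_{y\in G}\mu(x-y)$ is Lipschitz and $G^\calS=\{t>D(x)\}$, so $\partial G^\calS$ is the graph of $D$. Fix $(t_0,x_0)\in[0,\infty)\times\bbR^d$ off this graph, let $U$ be a small neighborhood of it in $[0,\infty)\times\bbR^d$, and let $M:=t_0+|x_0|+\Lambda+1$. For $(t,x)\in U$, we apply Proposition \ref{P.main} to the solution $u:=u^\eps(\eps\,\cdot,\eps\,\cdot)$ at the point $\eps^{-1}(t,x+y_\eps)$, with $r:=M/\eps$.

If $t_0<D(x_0)$, we can arrange that $D(x)\ge t+2\delta_0$ on $U$ for some $\delta_0>0$. By \eqref{data}, for small $\eps$ each $y$ with $u(0,y)>0$ satisfies
\[
\mu\big(\eps^{-1}(x+y_\eps)-y\big)\ge\eps^{-1}\big(D(x)-C_0\rho(\eps)\big)\ge\eps^{-1}(t+\delta_0).
\]
So part (i) of the proposition applies with any small $\delta>0$, and $u^\eps(t,x+y_\eps)\to0$ uniformly on $U$.

If $t_0>D(x_0)$, we can arrange that $\mu(x-y)\le t-\delta_0$ on $U$ for some $y\in G$ and $\delta_0>0$. Since $G$ is open, \eqref{data} gives $u(0,\cdot)\ge\theta$ on $B_R(\eps^{-1}(y+y_\eps))$ for small $\eps$. So part (ii) of the proposition applies with any small $\delta>0$, and $u^\eps(t,x+y_\eps)\to1$ uniformly on $U$.

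(iii) Use (ii) at time $1$ with $G:=\{x\cdot e<0\}$, $\theta=\frac12$, $y_\eps=0$, and $\rho\equiv0$. In this case $G^\calS=\{t>0,\ x\cdot e<c^*(e)t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.nonlocal}]
The linear equation inherits \eqref{harnack} from \eqref{eq} with $f'$, by taking small multiples of solutions. The form \eqref{local} of $\calL_\omega$ was otherwise used only to derive \eqref{cosh} and \eqref{gauss}, so it remains to check these. Since $K$ is even,
\[
\calL_\omega\phi(x)=\frac12\int_{\bbR^d}K(t,x,\nu,\omega)[\phi(x+\nu)+\phi(x-\nu)-2\phi(x)]\,d\nu .
\]
Let $k:=\alpha$. For $\phi=\Phi$, Taylor's formula bounds the bracket by $k^2|\nu|^2e^{k|\nu|}\Phi(x)$, so \eqref{cosh} holds with $C=k^2K_*$. Next, let $\kappa:=\beta/3$ and $\sigma:=\kappa/K_*$. Using $\cosh s\ge1+\frac{s^2}2$ and $e^{-s}\ge1-s$, we get
\[
\frac{\calL_\omega g(x)}{g(x)}=\int_{\bbR^d}K\big[e^{-\sigma|\nu|^2}\cosh(2\sigma x\cdot\nu)-1\big]d\nu
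\ge-\kappa+2\alpha\sigma^2\int_{B_\alpha(0)}e^{-\sigma|\nu|^2}(x\cdot\nu)^2\,d\nu .
\]
The last term is a positive multiple of $|x|^2$, and $-\kappa=2\kappa-\beta$, so \eqref{gauss} holds too.
\end{proof}

\end{document}
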